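\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cauchy}{Cauchy}

\begin{document}

\title[Stationarity and Cauchy statistics: a short proof]{Stationarity and
Cauchy statistics for the additive-multiplicative stochastic heat equation:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

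\begin{abstract}
Dunlap and Mukherjee proved that the heat equation driven by a multiplicative
noise and an independent additive copy of it always has a stationary solution,
and that this solution has Cauchy marginals in strong disorder. We give a short
proof of their theorems directly from the mild equation. One application of the
It\^o isometry shows that a complex-valued solution is a conformal martingale in
its starting time. Its exponential gives the Cauchy law, and a stopping time
gives convergence in all weighted $L^p$ spaces. The proof uses no random Green's
function, time reversal, time change, or potential theory.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix $d\ge1$, and write $\X$ for $\RR^d$ or for the torus $(\RR/\mathbb{Z})^d$.
Take two independent centered Gaussian noises $\dif U$ and $\dif V$ on
$\RR\times\X$, each with covariance $\delta(t-t')R(x-x')$.

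\begin{assumption}\label{assu:R}
Either $R$ is a smooth positive-definite function, or $d=1$ and $R=\delta$.
\end{assumption}

For $\alpha\ge0$ and $\beta>0$, the \emph{additive-multiplicative stochastic
heat equation} is the It\^o equation
\begin{equation}\label{eq:SPDE}
\dif v_t(x)=\tfrac12\Delta v_t(x)\,\dif t+\beta v_t(x)\,\dif U_t(x)
+\alpha\,\dif V_t(x).
\end{equation}
We call the case $\alpha=0$ the \emph{multiplicative problem}.

Dunlap and Mukherjee \cite{DM25} constructed stationary solutions of
\eqref{eq:SPDE} for all $\beta>0$ and discovered that their marginals are
exactly Cauchy in strong disorder. Theirs is the only proof we know of. (A
related Cauchy law, for a multiplicative noise that is constant in space, is
derived from Dufresne's identity in \cite{CG26}.) Their argument is built on the
random Green's function of the multiplicative problem. Its properties are taken
from \cite{AJRS22} for white noise on the line and carried over by analogy to
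the other cases. In this note we do without that object. There are three
simplifications.
\begin{itemize}
\item The martingale structure found in \cite{DM25} follows from a
second-moment computation, which comes down to $1+\ii^2=0$
(Lemma~\ref{lem:moments}). This replaces the construction of the Green's
function, its backward equation, and the Duhamel representation of $v$.
\item The Cauchy law is read off from an exact identity at finite times
(Proposition~\ref{prop:identity}). This replaces the time change to planar
Brownian motion and the exit law of the half-plane.
\item Convergence for every $\beta$ follows from the same martingale inequality
as in the $L^p$-bounded regime, applied up to a stopping time
(Proposition~\ref{prop:stop}). This replaces the conditional Gaussian estimates
and the almost sure bound on the Green's function, uniform in both of its space
variables, on which they rest.
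\end{itemize}
Apart from textbook stochastic calculus \cite{RY99}, the proofs of the two main
theorems use only that the equation can be solved by Picard iteration and that
the multiplicative problem started from $1$ stays nonnegative.

\subsection{Main results}
For $T\in\RR$, let $v^{(T)}$ solve \eqref{eq:SPDE} and let $u^{(T)}$ solve the
multiplicative problem, both from time $-T$, with
\[
v^{(T)}_{-T}\equiv0\qquad\text{and}\qquad u^{(T)}_{-T}\equiv1 .
\]
For $\xi>0$, put $w_\xi(x)=\e^{-\xi|x|}$ on $\RR^d$ and $w_\xi\equiv1$ on the
torus. Let $L^p_\xi$ be the space with norm
$\|z\|_{L^p_\xi}=\|zw_\xi\|_{L^p(\X)}$. A \emph{space-time stationary solution}
is a solution of \eqref{eq:SPDE} on all of $\RR\times\X$ whose law is unchanged
by shifts of $(t,x)$.

\begin{thm}[{\cite[Theorem 1.2]{DM25}}]\label{thm:convergence}
Let $\alpha\ge0$ and $\beta>0$. Equation \eqref{eq:SPDE} has a space-time
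stationary solution $\tilde v$ with the following properties at each
$t\in\RR$. Almost surely, $\tilde v_t\in L^p_\xi$ for all $p\in[1,\infty)$ and
$\xi>0$. For all such $p$ and $\xi$,
\[
\|v^{(T)}_t-\tilde v_t\|_{L^p_\xi}\longrightarrow0
\qquad\text{in probability as }T\to\infty.
\]
\end{thm}

The law of $\tilde v$ depends on the behavior of the nonnegative martingale
$(u^{(T)}_0(0))_{T\ge0}$. One writes $\beta\in I_{L^p}$ if this martingale is
bounded in $L^p(\Omega)$, and $\beta\in I_{\mathrm{strong}}$ (\emph{strong
disorder}) if it tends to $0$ almost surely. We need only these definitions. For
the phase diagram, see \cite{MSZ16} and \cite[Proposition 1.3]{DM25}. Let
$\Cauchy(c)$ be the law with characteristic function
$\theta\mapsto\e^{-c|\theta|}$.

\begin{thm}[{\cite[Theorem 1.5]{DM25}}]\label{thm:marginals}
Let $\alpha\ge0$ and $\beta>0$.
\begin{enumerate}
\item Suppose that $\beta\in I_{L^p}$, where $1<p<\infty$. For every $x\in\X$,
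the variable $\tilde v_0(x)$ lies in $L^p(\Omega)$, has mean zero, and is the
limit of $v^{(T)}_0(x)$ in $L^p(\Omega)$.
\item Suppose that $\beta\in I_{\mathrm{strong}}$. For all points
$x_1,\dots,x_n\in\X$ and all weights $\gamma_1,\dots,\gamma_n\ge0$ with sum $1$,
\[
\sum_{j=1}^n\gamma_j\tilde v_0(x_j)\sim\Cauchy(\alpha/\beta).
\]
In particular, $\tilde v_0(x)$ is not integrable if $\alpha>0$.
\end{enumerate}
\end{thm}

\begin{rem}
In the smooth case, \cite{DM25} assumes that $R=\phi*\phi$ with $\phi$
nonnegative and compactly supported. We need no condition on sign or decay. An
extension of this kind was anticipated in \cite[Remark 1.10]{DM25}.
\end{rem}

\subsubsection*{Logarithmic attenuation in the plane}
The remaining theorem of \cite{DM25} comes at no extra cost. Take $\X=\RR^2$ and
$R=\phi*\phi$, where $\phi$ is a smooth, even, compactly supported probability
density. Let $u^\eps$ and $v^\eps$ be $u^{(0)}$ and $v^{(0)}$ with $R$ replaced
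by $\eps^{-2}R(\cdot/\eps)$, and with $\alpha$ and $\beta$ both divided by
$\sqrt{\log\eps^{-1}}$. Caravenna, Sun and Zygouras
\cite[Theorem 2.15]{CSZ17} proved that, for $t>0$ and $x\in\RR^2$,
\begin{equation}\label{eq:CSZ}
u^\eps_t(x)\to0\text{ in probability as }\eps\searrow0,
\qquad\text{provided that }\beta\ge\sqrt{2\pi}.
\end{equation}
Like \cite{DM25}, we take \eqref{eq:CSZ} as an input for the next result.

\begin{thm}[{\cite[Theorem 1.8]{DM25}}]\label{thm:2d}
Let $\alpha\ge0$, $\beta\ge\sqrt{2\pi}$ and $t>0$. With $x_j$ and $\gamma_j$ as
in Theorem~\ref{thm:marginals}, the sum $\sum_j\gamma_jv^\eps_t(x_j)$ converges
in law to $\Cauchy(\alpha/\beta)$ as $\eps\searrow0$.
\end{thm}

\subsection{The role of the complex solution}
By linearity, $v^{(T)}$ is proportional to $\alpha$. It is therefore enough to
prove the theorems for $\alpha=\beta$. In that case we set
\[
h^{(T)}=u^{(T)}+\ii v^{(T)} .
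\]
We will show that, as a process in $T$, this field falls under the following
classical observation. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\begin{prop}\label{prop:conformal}
Let $H=X+\ii Y$ be a continuous process started from a constant $m\ge0$. Suppose
that $H$ and $H^2$ are martingales and that $X\ge0$.
\begin{enumerate}
\item For every $T$, we have $\E\,\e^{-H_T}=\e^{-m}$.
\item For every $p\in(1,\infty)$ and every stopping time $\tau\le\infty$,
\[
\sup_T\|Y_{T\wedge\tau}\|_p\le C_p\lim_{T\to\infty}\|X_{T\wedge\tau}\|_p .
\]
If the right side is finite, then $Y_{T\wedge\tau}$ converges almost surely and
in $L^p(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $X^2-Y^2$ and $XY$ are martingales, $[X]=[Y]$ and $[X,Y]=0$. It\^o's
formula then gives $\dif\e^{-H}=-\e^{-H}\dif H$. As $|\e^{-H}|\le1$, this local
martingale is a martingale, which proves (1). By the Burkholder--Davis--Gundy
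and Doob inequalities, $\|Y_{T\wedge\tau}\|_p$ and $\|X_{T\wedge\tau}-m\|_p$ are
both comparable to $\|[X]_{T\wedge\tau}^{1/2}\|_p$. Moreover,
$\|X_{T\wedge\tau}\|_p$ is nondecreasing in $T$ and at least $m$. This gives the
inequality in (2), and the martingale convergence theorem gives the rest.
\end{proof}

\begin{rem}[Sources]
The insight that $u^{(T)}$ and $v^{(T)}$ are orthogonal martingales in $T$ with
equal quadratic variations is due to Dunlap and Mukherjee
\cite[Proposition 3.1]{DM25}. Section~\ref{sec:martingale} gives a different
proof of it. Conformal martingales go back to Getoor and Sharpe \cite{GS72}.
Part (2) above is the martingale form of M.~Riesz's theorem on conjugate
functions, and combining it with a stopping time imitates the probabilistic
approach to Kolmogorov's weak-type inequality; compare \cite{Dav73,Dav74}.
Deriving a Cauchy law from the mean value of a bounded holomorphic function is
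also a known device; see \cite{AW15}. Polymer martingales are stopped at a high
level, for a different purpose, in \cite{Jun22,BM22}.
Lemma~\ref{lem:heat} is a moment bound of a standard type \cite{CD15}, and our
proof of it follows the bridge argument of Huang \cite{Hua17}.
\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:mult} recalls the mild formulation and proves the one estimate
that we need. Section~\ref{sec:martingale} verifies the hypotheses of
Proposition~\ref{prop:conformal}. Section~\ref{sec:cauchy} derives the Cauchy law
and Theorem~\ref{thm:2d}. Section~\ref{sec:stationary} constructs $\tilde v$ and
concludes the proofs of Theorems~\ref{thm:convergence} and~\ref{thm:marginals}.

\section{The multiplicative problem and a moment bound}\label{sec:mult}

Let $\HH_{\le s}$ and $\HH_{\ge s}$ be the completed $\sigma$-algebras generated
by the two noises before and after time $s$. They are independent. Let $G_t$ be
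the kernel of $\e^{t\Delta/2}$ on $\X$. A predictable field $v$ solves
\eqref{eq:SPDE} from time $s$ if, for each $t>s$ and $x\in\X$, almost surely
\begin{equation}\label{eq:mild}
v_t(x)=G_{t-s}*v_s(x)+\int_s^t\!\!\int_\X G_{t-r}(x-y)
\bigl[\beta v_r(y)\,\dif U_r(y)+\alpha\,\dif V_r(y)\bigr].
\end{equation}
It is a solution on $\RR\times\X$ if this holds for every $s$.

Put $q=1$ if $R$ is smooth, in which case $|R|\le R(0)$, and put $q=2$ if
$R=\delta$. In both cases,
\begin{equation}\label{eq:q}
\Bigl|\iint g_1(y)g_2(y')R(y-y')\,\dif y\,\dif y'\Bigr|
\le C\|g_1\|_{L^q}\|g_2\|_{L^q},
\qquad \|G_r\|_{L^q}^2\le1+r^{-1/2}.
\end{equation}
So for $p\ge2$ and predictable $\Phi$, the Burkholder--Davis--Gundy and
Minkowski inequalities give
\begin{equation}\label{eq:BDG}
\Bigl\|\int_s^t\!\!\int_\X\Phi_r(y)\,\dif U_r(y)\Bigr\|_p^2
\le C_p\int_s^t\bigl\|\,y\mapsto\|\Phi_r(y)\|_p\,\bigr\|_{L^q}^2\,\dif r,
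\end{equation}
and likewise for $V$. Conditioning on $\HH_{\le s}$ does not affect the noise
after time $s$. Hence \eqref{eq:BDG} also holds for the conditional norm
$\|Z\|_{p,s}=\E[\,|Z|^p\mid\HH_{\le s}]^{1/p}$.

Call a complex random field $f$ \emph{admissible at time $s$} if it is
$\HH_{\le s}$-measurable, jointly with $x$, and $\sup_x\|f(x)\|_p<\infty$ for
all $p<\infty$. We use two standard facts.
\begin{itemize}
\item[(F1)] For admissible initial data, Picard iteration in \eqref{eq:mild}
converges to the unique solution whose moments are bounded on $[s,t]\times\X$
for every $t$. This field also solves the equation from any later time, and
$x\mapsto v_t(x)$ is continuous in $L^2(\Omega)$ for $t>s$. See
\cite[Chapter 3]{Wal86} and \cite{Dal99}; the only estimates needed are
\eqref{eq:q} and \eqref{eq:BDG}.
\item[(F2)] We have $u^{(T)}_t(x)\ge0$ almost surely. For smooth $R$ this is
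evident from the Feynman--Kac formula \cite{Kun90,BC95}, and the solution for
$R=\delta$ is a limit of solutions with smooth noise \cite{BC95}. See also
\cite{Mue91}.
\end{itemize}

Let $S_{s,t}f$ be the solution at time $t$ of the multiplicative problem started
from $f$ at time $s$. It is linear in $f$, and it is $\HH_{\ge s}$-measurable
when $f$ is deterministic.

\begin{lem}\label{lem:heat}
For each $p\ge2$ there is a $\lambda<\infty$ such that, whenever $f$ is
admissible at time $s$, $t\ge s$ and $x\in\X$,
\begin{equation}\label{eq:heat}
\|S_{s,t}f(x)\|_{p,s}\le2\e^{\lambda(t-s)}\,(G_{t-s}*|f|)(x)\qquad\text{a.s.}
\end{equation}
Consequently, by Minkowski's inequality,
\begin{equation}\label{eq:heat2}
\|S_{s,t}f(x)\|_p\le2\e^{\lambda(t-s)}\,(G_{t-s}*\|f(\cdot)\|_p)(x).
\end{equation}
\end{lem}

\begin{proof}
Take $s=0$ and put $J_t=G_t*|f|$. The Picard series is
$S_{0,t}f=\sum_{n\ge0}I^n_t$, where
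\[
I^0_t=G_t*f,\qquad
I^{n+1}_t(x)=\beta\int_0^t\!\!\int_\X G_{t-r}(x-y)I^n_r(y)\,\dif U_r(y).
\]
It suffices to show that $\|I^n_t(x)\|_{p,0}\le2^{-n}\e^{\lambda t}J_t(x)$, which
is clear for $n=0$.

Let $g_t$ be the Gaussian kernel on $\RR^d$ and let $\rho=r(t-r)/t$. The formula
for the density of a Brownian bridge gives
\[
G_{t-r}(x-y)J_r(y)=\int_{\RR^d}G_\rho\bigl(y-z-\tfrac rt(x-z)\bigr)\,
g_t(x-z)|f(z)|\,\dif z .
\]
(On the torus, extend $f$ periodically and sum the Euclidean identity over the
integer translates of $y$.) As a function of $y$, this is a mixture of
translates of $G_\rho$ with total weight $J_t(x)$. Its $L^q$ norm is thus at
most $J_t(x)\|G_\rho\|_{L^q}$. Since
$\rho^{-1/2}\le r^{-1/2}+(t-r)^{-1/2}$, the bound for $n$ and the conditional
form of \eqref{eq:BDG} yield
\[
\|I^{n+1}_t(x)\|_{p,0}^2\le C_p\beta^2\bigl(2^{-n}\e^{\lambda t}J_t(x)\bigr)^2
\int_0^t\e^{-2\lambda(t-r)}\bigl(1+r^{-1/2}+(t-r)^{-1/2}\bigr)\,\dif r .
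\]
For $\lambda\ge1$ the integral is at most $5\lambda^{-1/2}$; for the middle
term, split it at $r=1/\lambda$. A large $\lambda$ therefore closes the
induction.
\end{proof}

\section{A conformal martingale in the starting time}\label{sec:martingale}

From now on $\alpha=\beta$. The field $h=h^{(T)}$ then satisfies
\begin{equation}\label{eq:h}
h_t(x)-1=\beta\int_{-T}^t\int_\X G_{t-r}(x-y)
\bigl[h_r(y)\,\dif U_r(y)+\ii\,\dif V_r(y)\bigr].
\end{equation}
The next lemma is the only place where it matters that the two noises have the
same covariance. Note that it contains no complex conjugate.

\begin{lem}\label{lem:moments}
For all $t\ge-T$ and $x,x'\in\X$,
\[
\E[h_t(x)-1]=0\qquad\text{and}\qquad\E[(h_t(x)-1)(h_t(x')-1)]=0 .
\]
\end{lem}

\begin{proof}
The first identity is clear from \eqref{eq:h}. The second expectation therefore
equals $m_t(x,x')\coloneqq\E[h_t(x)h_t(x')]-1$. By the It\^o isometry,
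\[
m_t(x,x')=\beta^2\int_{-T}^t\iint G_{t-r}(x-y)G_{t-r}(x'-y')R(y-y')
\bigl(\E[h_r(y)h_r(y')]+\ii^2\bigr)\,\dif y\,\dif y'\,\dif r .
\]
The last factor is $m_r(y,y')$. By \eqref{eq:q}, the locally bounded function
$\overline m(t)=\sup|m_t|$ obeys
$\overline m(t)\le C\int_{-T}^t(1+(t-r)^{-1/2})\,\overline m(r)\,\dif r$. It
vanishes by Gr\"onwall's lemma.
\end{proof}

We write $\langle\mu,f\rangle=\int f\,\dif\mu$, and we identify a density with
the measure it defines.

\begin{prop}\label{prop:martingale}
Fix $t\in\RR$ and a finite measure $\mu\ge0$ on $\X$. The process
\[
H_T=\langle\mu,h^{(T)}_t\rangle,\qquad T\ge-t,
\]
has a version that satisfies the hypotheses of
Proposition~\ref{prop:conformal}, with $m=\mu(\X)$, in the filtration
$(\HH_{\ge-T})_T$.
\end{prop}

\begin{proof}
The process is adapted, has all moments, and starts from $\mu(\X)$. Its real
part is nonnegative by (F2). Let $T'>T\ge-t$ and put $s=-T$. After time $s$, the
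additive noise cancels in $h^{(T')}-h^{(T)}$, so this difference solves the
multiplicative problem. Thus
\[
D\coloneqq H_{T'}-H_T=\langle\mu,S_{s,t}f\rangle,
\qquad\text{where }f=h^{(T')}_s-1 .
\]
Both $H$ and $H^2$ are martingales once we know that
\begin{equation}\label{eq:increments}
\E[D\mid\HH_{\ge s}]=\E[D^2\mid\HH_{\ge s}]=0 .
\end{equation}
Suppose first that $f$ is replaced by a finite sum
$\sum_jf(y_j)\mathbf 1_{B_j}$. Then $D$ becomes $\sum_jc_jf(y_j)$, where the
$c_j=\langle\mu,S_{s,t}\mathbf 1_{B_j}\rangle$ are $\HH_{\ge s}$-measurable and
the $f(y_j)$ are independent of $\HH_{\ge s}$. The two conditional expectations
are
\[
\sum_jc_j\,\E f(y_j)\qquad\text{and}\qquad\sum_{j,k}c_jc_k\,\E[f(y_j)f(y_k)],
\]
and both vanish by Lemma~\ref{lem:moments}. By (F1), $f$ is a bounded continuous
map $\X\to L^2(\Omega)$, so it is a bounded pointwise limit of such sums. By
\eqref{eq:heat2}, the corresponding variables converge to $D$ in $L^2(\Omega)$.
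This proves \eqref{eq:increments}.

If $T'-T\le1$, then \eqref{eq:h}, \eqref{eq:BDG} and \eqref{eq:q} give
$\sup_y\|f(y)\|_8^2\le C(T'-T)^{1/2}$. Hence $\E|D|^8\le C(T'-T)^2$ by
\eqref{eq:heat2}, locally uniformly in $T$. Kolmogorov's criterion provides a
continuous version.
\end{proof}

\section{The Cauchy law}\label{sec:cauchy}

\begin{prop}\label{prop:identity}
Let $\mu$ be a probability measure on $\X$ and let $t\ge-T$. Then
\begin{equation}\label{eq:identity}
\E\exp\bigl\{-\theta\langle\mu,u^{(T)}_t+\ii v^{(T)}_t\rangle\bigr\}
=\e^{-\theta}\qquad\text{for all }\theta\ge0,
\end{equation}
and
\begin{equation}\label{eq:cf}
\Bigl|\E\,\e^{\ii\theta\langle\mu,v^{(T)}_t\rangle}-\e^{-|\theta|}\Bigr|
\le\E\Bigl[1-\e^{-|\theta|\langle\mu,u^{(T)}_t\rangle}\Bigr]
\qquad\text{for all }\theta\in\RR .
\end{equation}
\end{prop}

\begin{proof}
Propositions~\ref{prop:martingale} and~\ref{prop:conformal}(1), applied to
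$\theta\mu$, give \eqref{eq:identity}. Since
$|\e^{-\ii y}-\e^{-x-\ii y}|=1-\e^{-x}$ for $x\ge0$, we obtain \eqref{eq:cf} for
$\theta\le0$. Complex conjugation gives the other sign.
\end{proof}

Thus $\langle\mu,v\rangle$ tends in law to $\Cauchy(1)$ along any limit in which
$\langle\mu,u\rangle$ tends to $0$ in probability. The parameters $R$ and
$\beta$ may vary along the way.

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Apply \eqref{eq:cf} to $u^\eps$ and $v^\eps$ with
$\mu=\sum_j\gamma_j\delta_{x_j}$. The right side tends to $0$ by \eqref{eq:CSZ}.
\end{proof}

\section{Construction of the stationary solution by stopping}
\label{sec:stationary}

Define a predictable field by
\[
\tilde v_t(x)=\lim_{n\to\infty}v^{(n)}_t(x)\qquad(n\in\mathbb N),
\]
with the value $0$ where there is no finite limit. In strong disorder this field
will not even have a first moment. We show, however, that all moments converge
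once an event of small probability is discarded. The reason is that a single
scalar martingale, the weighted mass of $u^{(T)}$ at an earlier time, controls
$u^{(T)}_t(x)$ at every point $x$.

We use the elementary bound
\begin{equation}\label{eq:weight}
G_r(x-y)\le2^{d/2}\e^{\xi^2r}\,G_{2r}(x-y)\,\frac{w_\xi(y)}{w_\xi(x)} .
\end{equation}
On $\RR^d$ it follows from $\xi|z|-|z|^2/(4r)\le\xi^2r$, and on the torus from
$G_r\le2^{d/2}G_{2r}$.

\begin{prop}\label{prop:stop}
Let $a<b$, $\xi>0$, $\eta\in(0,1)$ and $p\in[1,\infty)$. There are an event
$A\in\HH_{\le a}$ with $\PP(A)\ge1-\eta$ and a constant $C$ such that the error
\[
E_T(t,x)=\bigl\|\mathbf 1_A\bigl(v^{(T)}_t(x)-\tilde v_t(x)\bigr)\bigr\|_p
\]
satisfies, for all $t\in[a,b]$ and $x\in\X$,
\begin{equation}\label{eq:error}
\lim_{T\to\infty}E_T(t,x)=0\qquad\text{and}\qquad
\sup_{T\ge-a}E_T(t,x)\le\frac C{w_\xi(x)} .
\end{equation}
In particular, $v^{(T)}_t(x)\to\tilde v_t(x)$ in probability for every $(t,x)$.
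\end{prop}

\begin{proof}
We may assume that $p\ge2$. Put $s=a-1$, $w=w_\xi$ and $K=\eta^{-1}\int w$.
Using the continuous version from Proposition~\ref{prop:martingale}, define
\[
M_T=\langle w,u^{(T)}_s\rangle,\qquad
\tau=\inf\{T\ge-s:M_T=K\},\qquad A=\{\tau=\infty\}.
\]
The process $M$ is a nonnegative martingale started from $\eta K$, so
$\PP(A)\ge1-\eta$ by the maximal inequality. The time $\tau$ is a stopping time
for $(\HH_{\ge-T})_T$. It is also $\HH_{\le s}$-measurable, because $M$ depends
only on the noise before time $s$.

Fix $(t,x)\in[a,b]\times\X$, and let $X_T+\ii Y_T$ be the continuous version of
$h^{(T)}_t(x)$. As $1\le t-s\le b-s$, the bound \eqref{eq:weight} gives
$G_{t-s}(x-y)\le Cw(y)/w(x)$. For deterministic $T\ge-s$ we have
$X_T=S_{s,t}u^{(T)}_s(x)$ and $u^{(T)}_s\ge0$. So by \eqref{eq:heat},
\[
\E[X_T^p\mid\HH_{\le s}]\le\bigl(CM_T/w(x)\bigr)^p,
\]
with $C$ independent of $T$, $t$ and $x$. Now let $\sigma$ be an
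$\HH_{\le s}$-measurable time that takes finitely many values and satisfies
$-s\le\sigma\le\tau$. Then $M_\sigma\le K$, and summing the last display over
the values of $\sigma$ gives $\|X_\sigma\|_p\le CK/w(x)$. Take for $\sigma$ the
time $T\wedge\tau$ rounded down to the grid $-s+n^{-1}\mathbb Z$, and let
$n\to\infty$. By continuity and Fatou's lemma,
\[
\|X_{T\wedge\tau}\|_p\le CK/w(x)\qquad\text{for all }T\ge-s .
\]
By Proposition~\ref{prop:conformal}(2), the process $(Y_{T\wedge\tau})_{T\ge-t}$
is bounded in $L^p(\Omega)$ by $C'K/w(x)$, and it converges almost surely and in
$L^p(\Omega)$. On $A$ we have $Y_{T\wedge\tau}=v^{(T)}_t(x)$ almost surely for
each $T$, so the limit equals $\tilde v_t(x)$ there. This proves
\eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Fix $a<t$ and use Proposition~\ref{prop:stop} with $b=t$.

\emph{Convergence.} Since $w_{2\xi}=w_\xi^2$, we have
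\[
\E\Bigl[\mathbf 1_A\|v^{(T)}_t-\tilde v_t\|_{L^p_{2\xi}}^p\Bigr]
=\int_\X E_T(t,x)^pw_\xi(x)^{2p}\,\dif x .
\]
By \eqref{eq:error} and dominated convergence, this is finite and tends to $0$.
As $\eta$ and $\xi$ are arbitrary, the convergence in probability follows. Also
$v^{(T)}_t\in L^p_{2\xi}$ almost surely by (F1), and hence the same is true of
$\tilde v_t$. By H\"older's inequality, countably many pairs $(p,\xi)$ suffice
to give membership in all of the spaces at once.

\emph{Stationarity.} For $(c,z)\in\RR\times\X$, the fields
$(v^{(T)}_{r+c}(y+z))_{r,y}$ and $(v^{(T+c)}_r(y))_{r,y}$ have the same law,
because the noises are homogeneous. Let $T\to\infty$ in their finite-dimensional
distributions.

\emph{The equation.} Take $p=2$. Write \eqref{eq:mild} for $v^{(T)}$ from time
$a$, and multiply it by $\mathbf 1_A$. This factor passes inside the stochastic
integral because $A\in\HH_{\le a}$. By \eqref{eq:BDG}, replacing $v^{(T)}$ with
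$\tilde v$ changes the three terms that contain it by at most
\[
E_T(t,x),\qquad \bigl(G_{t-a}*E_T(a,\cdot)\bigr)(x),\qquad
C\Bigl(\int_a^t\|G_{t-r}(x-\cdot)E_T(r,\cdot)\|_{L^q}^2\,\dif r\Bigr)^{1/2}
\]
in $L^2(\Omega)$. By \eqref{eq:weight} and \eqref{eq:error},
\[
G_{t-r}(x-y)E_T(r,y)\le CG_{2(t-r)}(x-y)/w_\xi(x).
\]
So the three bounds are finite by \eqref{eq:q}, and they tend to $0$ by
dominated convergence. Hence, almost surely on $A$, the integrals in
\eqref{eq:mild} are well defined for $\tilde v$ and the equation holds from time
$a$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
The law of $u^{(T)}_0(x)$ does not depend on $x$, and
$v^{(T)}_0(x)\to\tilde v_0(x)$ in probability. If $\beta\in I_{L^p}$, then
Proposition~\ref{prop:conformal}(2) with $\tau=\infty$ shows that the mean-zero
martingale $v^{(T)}_0(x)$ converges in $L^p(\Omega)$. This proves (1). If
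$\beta\in I_{\mathrm{strong}}$, take $t=0$ and $\mu=\sum_j\gamma_j\delta_{x_j}$
in \eqref{eq:cf}. The right side tends to $0$ as $T\to\infty$, so
$\langle\mu,\tilde v_0\rangle$ has characteristic function $\e^{-|\theta|}$.
This proves (2).
\end{proof}

\begin{thebibliography}{AJRS22}

\bibitem[AW15]{AW15}
M.~Aizenman and S.~Warzel, \emph{On the ubiquity of the Cauchy distribution in
spectral problems}, Probab. Theory Related Fields \textbf{163} (2015), 61--87.

\bibitem[AJRS22]{AJRS22}
T.~Alberts, C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, \emph{The
Green's function of the parabolic Anderson model and the continuum directed
polymer}, arXiv:2208.11255.

\bibitem[BM22]{BM22}
R.~Bazaes and C.~Mukherjee, \emph{Positive and negative moments for directed
polymers in random environment in weak disorder}, arXiv:2212.06029.

\bibitem[BC95]{BC95}
L.~Bertini and N.~Cancrini, \emph{The stochastic heat equation: Feynman--Kac
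formula and intermittence}, J. Stat. Phys. \textbf{78} (1995), 1377--1401.

\bibitem[CSZ17]{CSZ17}
F.~Caravenna, R.~Sun and N.~Zygouras, \emph{Universality in marginally relevant
disordered systems}, Ann. Appl. Probab. \textbf{27} (2017), 3050--3112.

\bibitem[CD15]{CD15}
L.~Chen and R.~C. Dalang, \emph{Moments and growth indices for the nonlinear
stochastic heat equation with rough initial conditions}, Ann. Probab.
\textbf{43} (2015), 3006--3051.

\bibitem[CG26]{CG26}
Y.~Chen and H.~Gao, \emph{Invariant measures and uniform small-forcing limits
for radially stabilized Hamiltonian transport equations}, arXiv:2611.39163.

\bibitem[Dal99]{Dal99}
R.~C. Dalang, \emph{Extending the martingale measure stochastic integral with
applications to spatially homogeneous s.p.d.e.'s}, Electron. J. Probab.
\textbf{4} (1999), no.~6.

\bibitem[Dav73]{Dav73}
B.~Davis, \emph{On the distributions of conjugate functions of nonnegative
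measures}, Duke Math. J. \textbf{40} (1973), 695--700.

\bibitem[Dav74]{Dav74}
B.~Davis, \emph{On the weak type $(1,1)$ inequality for conjugate functions},
Proc. Amer. Math. Soc. \textbf{44} (1974), 307--311.

\bibitem[DM25]{DM25}
A.~Dunlap and C.~Mukherjee, \emph{Additive-multiplicative stochastic heat
equations, stationary solutions, and Cauchy statistics}, Ann. Appl. Probab.
\textbf{35} (2025), 2526--2543. Statement numbers refer to arXiv:2402.02907.

\bibitem[GS72]{GS72}
R.~K. Getoor and M.~J. Sharpe, \emph{Conformal martingales}, Invent. Math.
\textbf{16} (1972), 271--308.

\bibitem[Hua17]{Hua17}
J.~Huang, \emph{On stochastic heat equation with measure initial data},
Electron. Commun. Probab. \textbf{22} (2017); arXiv:1612.04763.

\bibitem[Jun22]{Jun22}
S.~Junk, \emph{New characterization of the weak disorder phase of directed
polymers in bounded random environments}, Comm. Math. Phys. \textbf{389}
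(2022), 1087--1097.

\bibitem[Kun90]{Kun90}
H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations},
Cambridge University Press, 1990.

\bibitem[Mue91]{Mue91}
C.~Mueller, \emph{On the support of solutions to the heat equation with noise},
Stochastics Stochastics Rep. \textbf{37} (1991), 225--245.

\bibitem[MSZ16]{MSZ16}
C.~Mukherjee, A.~Shamov and O.~Zeitouni, \emph{Weak and strong disorder for the
stochastic heat equation and continuous directed polymers in $d\ge3$},
Electron. Commun. Probab. \textbf{21} (2016), no.~61.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed.,
Springer, 1999.

\bibitem[Wal86]{Wal86}
J.~B. Walsh, \emph{An introduction to stochastic partial differential
equations}, Lecture Notes in Math. \textbf{1180}, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
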